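# The Error of Scattering Quantization in Sinai's Billiard - An Exact Asymptotic Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

The levels of the Sinai billiard can be computed from a scattering matrix after all but finitely many evanescent channels have been discarded. We determine the high energy asymptotics of the resulting error, including its prefactor. In units of the mean level spacing, the mean error is $Fe^{-2\kappa d}$. Here $\kappa$ is the decay rate of the first discarded channel, $d$ is the gap between disc and wall, and $F$ is an explicit positive function which does not depend on the radius. We also prove that, after the length of the billiard is averaged over less than a wavelength, the error tends to zero even at the channel thresholds.

## 1 Introduction

Several basic facts about the spectra of chaotic systems were first seen in the Sinai billiard (SB). Berry [1] quantized it by the KKR method, and Bohigas, Giannoni and Schmit [2] based their random matrix conjecture on its levels. Schanz and Smilansky [3], following Doron and Smilansky [4], attached a channel to one of its sides and obtained the levels from a scattering matrix $S^L$ extended to the evanescent modes. Related exact schemes are due to Rouvinez and Smilansky and to Prosen [5].

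The extended matrix is infinite and has to be truncated. The error was studied numerically in [3]. It was found to fall exponentially with the decay rate of the first discarded mode, as predicted in [4], and to reach about a level spacing just below a threshold. Rigorous exponential estimates are known in other regimes. Grieser [6] treats long channels at bounded energy, and Christiansen and Zworski [7] bound the effect of closed modes on the $S$ matrix for energies in a compact set. To our knowledge, no asymptotic formula for the error of the levels at high energy is known. The purpose of this paper is to prove one.

We take the channel width to be $\pi$ and impose Dirichlet conditions on
$$\Omega=\{0<x<R+d,\ 0<y<\pi,\ x^2+y^2>R^2\},\qquad 0<R<\pi,\quad d>0 .$$
The square SB of [3] has $d=\pi-R$. The levels are $E_1\le E_2\le\dots$. With $k_m=\sqrt{E-m^2}$, the secular equation of [3] restricted to the channels $m<n$ is
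$$\det\left(\delta_{mm'}-e^{2ik_m(R+d)}S^L_{mm'}(E)\right)_{m,m'<n}=0,\qquad E<n^2 . \tag{1}$$
For $(n-1)^2<E<n^2$ it contains only open channels and is called the semiquantal equation. At lower energies it retains some closed channels. We list its solutions as $\tilde E_1\le\tilde E_2\le\dots$, repeated according to the dimension of the kernel. Exactly at a threshold (1) degenerates, and there we use the equivalent self-adjoint problem of chapter (2).

For $\sigma,s>0$ define
$$\Phi(\sigma)=\exp\left(-\sum_{m=1}^\infty\frac{\operatorname{erfc}(\sigma\sqrt{i\pi m})}{m}\right),\qquad F(s)=\frac{\operatorname{Re}\Phi(\sqrt s)}{4\pi^2s}. \tag{2}$$

**Theorem 1.** *The function $F$ is continuous and strictly positive. Fix $R$, $d$ and a compact interval $I\subset(0,\infty)$, and put $s_j=(n^2-E_j)/n$. Then*
$$\lim_{n\to\infty}\ \frac1n\sum_{s_j\in I}e^{2d\sqrt{n^2-E_j}}\,(E_j-\tilde E_j)=\int_IF(s)\,ds . \tag{3}$$

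Weyl's mean density $\bar\rho=|\Omega|/4\pi$ assigns $\bar\rho n|I|$ levels to this window. Thus $F$ is the mean prefactor of the error in units of the level spacing. The range $0<s<2$ describes the semiquantal equation, and $2M<s<2M+2$ describes the equation with $M$ closed channels.

The second result includes the immediate vicinity of the threshold.

**Theorem 2.** *Fix $R$, $d_0>0$ and $\varepsilon>0$. Let $\langle\cdot\rangle$ denote the average over $d\in[d_0,d_0+1/n]$. Then, as $n\to\infty$,*
$$\Big\langle\sum_{\tilde E_j<n^2}|E_j-\tilde E_j|\Big\rangle=O(n^{-1/4+\varepsilon}). \tag{4}$$

We shall see that $\tilde E_j\le E_j$, so this sum includes every level below $n^2$. The mean spacing is constant. Hence, for most lengths, all the semiquantal errors between two thresholds add up to a vanishing fraction of one spacing.

In chapter (2) we express the error exactly through the amplitudes of the discarded modes at $x=R$. In chapter (3) we compute the mean square of the leading amplitude and prove Theorem 1. The limiting diffraction problem which appears there, and its Wiener-Hopf solution, go back to L. A. Weinstein [8]; see also Bogomolny and Schmit [9]. Diffraction of rays grazing the disc of the SB was studied semiclassically in [10]. Chapter (4) proves Theorem 2. It uses Rellich's identity [11] and an average over a geometric parameter, a device applied to bouncing ball states by Hassell and by Li and Zworski [12]. We close with consequences and open questions.

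## 2 Quantization with Finitely Many Channels

Let $W$ be the semi-infinite guide obtained by removing the right wall of $\Omega$. Functions on $W$ are extended by zero into the disc. We write
$$\phi_m(y)=\sqrt{2/\pi}\,\sin my,\qquad u_m(x)=\int_0^\pi u\,\phi_m\,dy .$$
For a closed channel $k_m=i\kappa_m$ with $\kappa_m=\sqrt{m^2-E}$. We abbreviate $\kappa=\kappa_n$.

Away from thresholds, $S^L$ is defined by the Dirichlet solutions of $(\Delta+E)\Psi=0$ in $W$ of the form
$$\Psi_{m'}=\frac{e^{-ik_{m'}x}}{\sqrt{k_{m'}}}\phi_{m'}-\sum_mS^L_{mm'}\frac{e^{ik_mx}}{\sqrt{k_m}}\phi_m\qquad(x>R). \tag{5}$$
They exist and are unique (appendix B).

We interpolate between the billiard and (1) by moving the wall for the discarded channels only. This is in the spirit of the method of intermediate problems [13]. For $d\le\ell\le\infty$, consider the functions $u\in H^1_0(W)$ such that

- $u_m(x)=0$ for $x>R+d$ if $m<n$;
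- $u_m(x)=0$ for $x>R+\ell$ if $m\ge n$.

Let $H_\ell$ be the operator defined by the form $\int|\nabla u|^2$ on this space, acting in its $L^2$ closure. Its min-max values $E_j(\ell)$ are non-increasing in $\ell$, and $E_j(d)=E_j$.

A vector $b$ lies in the kernel of the matrix in (1) exactly when the components $m<n$ of $\sum_{m'<n}b_{m'}\Psi_{m'}$ vanish at $x=R+d$. The other components decay. Cutting off the components $m<n$ at the wall therefore gives an eigenfunction of $H_\infty$. By the uniqueness of (5), every eigenfunction at this energy arises in this way. Thus $\tilde E_j=E_j(\infty)\le E_j$.

Next we eliminate the channels $m\ge n$. For $E<n^2$ and given $u_m(R)$, the minimum of $\int_R^{R+\ell}(|u_m'|^2+\kappa_m^2|u_m|^2)dx$ is $\kappa_m\coth(\kappa_m\ell)|u_m(R)|^2$. The number of eigenvalues of $H_\ell$ below $E$ is therefore the index (number of negative directions) of
$$\begin{aligned}q_{E,\ell}(u)={}&\int_{x<R}(|\nabla u|^2-E|u|^2)+\sum_{m<n}\int_R^{R+d}(|u_m'|^2-k_m^2|u_m|^2)\,dx\\&+\sum_{m\ge n}\kappa_m\coth(\kappa_m\ell)\,|u_m(R)|^2 .\end{aligned} \tag{6}$$
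The domain of this form does not depend on $\ell$, and its index is finite. The statement extends to $E=n^2$ by a monotone limit.

Put $E'=E-\kappa^2/\sinh^2\kappa\ell$. Since $t/\sinh t$ decreases, we have for $m\ge n$
$$m^2-E'\ge\kappa_m^2+\frac{\kappa_m^2}{\sinh^2\kappa_m\ell}=\kappa_m^2\coth^2\kappa_m\ell .$$
Hence $q_{E',\infty}\ge q_{E,\ell}$. Comparing indices gives, for $E\le n^2$,
$$E_j(\ell)\ge E\quad\Longrightarrow\quad\tilde E_j\ge E-\frac{\kappa^2}{\sinh^2\kappa\ell}. \tag{7}$$
In particular, for $E_j\le n^2$,
$$0\le E_j-\tilde E_j\le\frac{n^2-E_j}{\sinh^2\big(d\sqrt{n^2-E_j}\big)} . \tag{8}$$

For $\ell=d$ and large $n$, the elimination is still valid at $E=n^2+(\pi/2d)^2$. There the coefficient of $|u_n(R)|^2$ is $k_n\cot k_nd=0$. For $m>n$ we have $\kappa_m^2\coth^2\kappa_md\le\kappa_m^2+d^{-2}\le m^2-n^2$. So $q_{E,d}\le q_{n^2,\infty}$, and
$$\tilde E_j<n^2\quad\Longrightarrow\quad E_j<n^2+(\pi/2d)^2 . \tag{9}$$
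The rough bounds (7)-(9) will serve to discard remainders.

Finally, rescale the interval $(R,R+\ell)$ to a fixed one in the channels $m\ge n$. The form and the norm then depend analytically on $\ell<\infty$, with a fixed domain. By analytic perturbation theory [14], $E_j(\ell)$ is continuous and piecewise analytic. For a suitable orthonormal eigenbasis $u^j$ of $H_\ell$, its derivative is
$$\frac1\ell\sum_{m\ge n}\int_R^{R+\ell}\left(\kappa_m^2|u^j_m|^2-|(u^j_m)'|^2\right)dx .$$
The integrand is constant in $x$. Evaluating it at $x=R+\ell$ gives, for $E_j(\ell)<n^2$,
$$-\frac{dE_j}{d\ell}=\sum_{m\ge n}\frac{\kappa_m^2}{\sinh^2\kappa_m\ell}\,|u^j_m(R)|^2 . \tag{10}$$
The error is the integral of (10) over $\ell>d$. No assumption on the gaps between levels is involved.

## 3 The Error in the Semiclassical Limit

Formula (10) requires the amplitudes $u^j_n(R)$. Their distribution in energy is given by the following result.

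**Proposition.** *For any sequence of finite lengths $\ell=\ell_n\ge d$, put $s_j(\ell)=(n^2-E_j(\ell))/n$. Then*
$$n^{-1/2}\sum_j|u^j_n(R)|^2\,\delta_{s_j(\ell)}\ \longrightarrow\ \frac{F(s)}{2\sqrt s}\,ds \tag{11}$$
*when tested against continuous functions of compact support in $(0,\infty)$.*

### The limiting problem

Fix $z$ with $\operatorname{Im}z>0$. By odd reflection we regard $y$ as a variable modulo $2\pi$. With $X=\sqrt n\,(x-R)$ and $A=-\partial_X^2-2i\partial_y$ we have
$$(-\Delta-n^2-nz)\,e^{iny}v(X,y)=ne^{iny}\left[(A-z)v-n^{-1}\partial_y^2v\right]. \tag{12}$$
In these variables the disc shrinks to the slit $\{X\le0,\ y=0\}$. We shall show that the slit acts as an absorbing screen.

Let $\Pi$ be multiplication by the indicator of $X>0$. On $\mathbb R\times(0,2\pi)$ consider
$$(A-z)v=g,\qquad v(\cdot,0)=\Pi v(\cdot,2\pi). \tag{13}$$
This is a Schrödinger equation with $y$ as time. Its propagator over one period has norm $e^{-\pi\operatorname{Im}z}<1$. Duhamel's formula and a Neumann series give a unique solution $v=Gg$, with $G$ bounded on $L^2$.

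Let $\mathcal C$ consist of the functions on the slit cylinder which have bounded support, are smooth up to both banks of the slit, and vanish near the tip and near the upper bank $y=0+$. They satisfy the boundary condition in (13).

The set $(A-z)\mathcal C$ is dense in $L^2$. To see this, let $g$ be orthogonal to it. Then $(A-\bar z)g=0$ for $0<y<2\pi$, so $g$ has $L^2$ traces, and
$$\|g(\cdot,2\pi)\|=e^{\pi\operatorname{Im}z}\|g(\cdot,0)\| .$$
Every function in $C_c^\infty(\mathbb R\setminus\{0\})$ occurs as $v(\cdot,2\pi)$ for some $v\in\mathcal C$. Integration by parts therefore gives $g(\cdot,2\pi)=\Pi g(\cdot,0)$. The two relations force $g=0$.

### The wave reflected by the disc

Fix $v\in\mathcal C$ and put $h=n^{-1/4}$. For large $n$ the function
$$U_0=n^{1/4}e^{iny}v(X,y)$$
is smooth outside the disc, since its jump lies inside. It vanishes on the circle, except at the points $R(\cos\theta,-\sin\theta)$ with $ch\le\theta\le Ch$. Here and below $c,C$ denote positive constants independent of $n$.

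We cancel these boundary values by a reflected wave. The reflected rays are
$$(x,y)=R(\cos\theta,-\sin\theta)+t(\sin2\theta,\cos2\theta),\qquad t\ge0 .$$
They are disjoint in the plane, because the mirror is convex. In terms of $\psi=t-R\sin\theta$, the Euclidean metric is $d\psi^2+J^2d\theta^2$ with
$$J=R\sin\theta+2t=3R\sin\theta+2\psi .$$
Let $k=\sqrt{n^2+nz}=n+z/2+O(1/n)$ and set
$$r=b(\theta)J^{-1/2}e^{ik\psi},\qquad b(\theta)=-n^{1/4}(R\sin\theta)^{1/2}\left[e^{i(n-k)y}v\right]_{t=0}. \tag{14}$$
Then $U_0+r=0$ on the circle. Along the circle $dX/d\theta=O(1/h)$, so $\partial_\theta^pb=O(h^{-1/2-p})$.

The terms containing $k$ cancel in the Helmholtz equation, which leaves
$$(\Delta+k^2)r=e^{ik\psi}\left[bJ^{-5/2}+J^{-1}\partial_\theta\left(J^{-1}\partial_\theta(bJ^{-1/2})\right)\right].$$
Since $J\ge ch$, this is $O(h^{-5/2}J^{-5/2}e^{-ct})$. The area element is $J\,dt\,d\theta$, so
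$$\|(\Delta+k^2)r\|^2\le Ch^{-4}\int_0^\infty(h+t)^{-4}dt=O(n^{7/4})=o(n^2). \tag{15}$$

We cut $r$ off smoothly at $t\sim n^{1/8}$. Because of the factor $e^{-ct}$, the additional error is smaller than any power of $1/n$. The wave is then supported in $|x-R|\le Cn^{-1/8}$ and does not reach the right wall.

For $t\ge n^{-1/8}$ the rays satisfy $X\ge cn^{1/8}$, so they miss the other periodic copies of the disc. The part of $r$ with $t\le n^{-1/8}$ has squared norm $O(n^{-1/8})$. Hence $r\to0$ in $L^2$ on every bounded range of $X$. These estimates survive periodization in $y$, because the bounds for successive unit intervals of $t$ decrease geometrically.

Let $U=U_0+r$ on the cylinder and put
$$u_v(x,y)=\frac{U(x,y)-U(x,-y)}{i\sqrt{2\pi}} .$$
This function is smooth, vanishes on $\partial\Omega$, and vanishes near the right wall. It lies in the domain of every $H_\ell$.

### Proof of the proposition

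Choose $f\in C_c^\infty(0,\infty)$ with $f\ge0$ and $f\not\equiv0$. Put
$$f_n=n^{1/4}f(X)\phi_n(y),\qquad B_n=(H_\ell-n^2)/n .$$
Given $\eta>0$, pick $v\in\mathcal C$ with $\|(A-z)v-f\|<\eta$. By (12) and (15),
$$\|(B_n-z)u_v-f_n\|\le C\eta+o(1).$$
The Riemann-Lebesgue lemma and the local vanishing of $r$ give $\int u_vf_n\to\frac1{2\pi}\iint vf\,dX\,dy$. Now use $\|(B_n-z)^{-1}\|\le1/\operatorname{Im}z$ and $\|v-Gf\|\le C\eta$, and let $\eta\to0$. The result is
$$\int f_n\,(B_n-z)^{-1}f_n\ \longrightarrow\ \frac1{2\pi}\iint f\,Gf\,dX\,dy . \tag{16}$$

Let $\sigma=\sqrt{-z}$ with $\operatorname{Re}\sigma>0$, and let $\tilde f(\sigma)=\int fe^{-\sigma X}dX$. Appendix A evaluates the limit (16) as
$$\frac1{2\sigma}\iint f(X)f(X')e^{-\sigma|X-X'|}dX\,dX'+\frac{i\,\tilde f(\sigma)^2\,\Phi(\sigma)}{8\pi\sigma^3}. \tag{17}$$
This expression is continuous up to $z=-s<0$, where its first term is real.

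The spectral measures of $B_n$ in the states $f_n$ have the fixed mass $\|f\|^2$, and (16) says that their Stieltjes transforms converge. By Stieltjes inversion, on $(0,\infty)$,
$$\sum_j\Big|\int u^jf_n\Big|^2\delta_{s_j(\ell)}\ \longrightarrow\ \tilde f(\sqrt s)^2\,\frac{\operatorname{Re}\Phi(\sqrt s)}{8\pi^2s^{3/2}}\,ds .$$
For $R<x<R+\ell$ we have $u^j_n(x)=u^j_n(R)\sinh\kappa(R+\ell-x)/\sinh\kappa\ell$. Therefore
$$\int u^jf_n=n^{-1/4}u^j_n(R)\left[\tilde f\big(\sqrt{s_j(\ell)}\big)+o(1)\right],$$
uniformly for $s_j(\ell)$ in a compact subset of $(0,\infty)$. Since $\tilde f>0$, this proves (11). It also shows that the measures in (11) are bounded on compact sets, uniformly in $\ell$ and in large $n$. ∎

### Proof of Theorem 1

There are $O(n^2)$ levels below $n^2$. Contributions of size $O(e^{-c\sqrt n})$ to the individual terms of (3) may therefore be dropped.

Let $s_j\in I$. By (8), $E_j(\ell)=E_j+O(e^{-c\sqrt n})$ for all $\ell\ge d$. By (7),
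$$E_j(2d)-\tilde E_j=O\big(ne^{-4d\sqrt{ns_j}}\big).$$
It thus suffices to integrate (10) over $d\le\ell\le2d$.

Normalization of $u^j$ gives $|u^j_m(R)|^2\le C\kappa_m$. The terms with $m>n$ in (10) are therefore bounded by $C\sum_{m>n}\kappa_m^3e^{-2\kappa_md}$. They are negligible, because $\kappa_{n+1}-\kappa_n\ge c\sqrt n$.

In the remaining term substitute $\ell=d+\tau/\sqrt n$. Up to negligible terms, the expression under the limit in (3) becomes
$$(1+o(1))\int_0^{d\sqrt n}d\tau\ \ n^{-1/2}\sum_{s_j\in I}4s_j\,e^{-2\tau\sqrt{s_j}}\,|u^j_n(R)|^2 .$$
For fixed $\tau$ we apply (11). The limit measure has no atoms, so neither the ends of $I$ nor the difference between $s_j$ and $s_j(\ell)$ matters. The integrand is bounded by $Ce^{-c\tau}$. Dominated convergence gives the limit
$$\int_0^\infty d\tau\int_I4s\,e^{-2\tau\sqrt s}\,\frac{F(s)}{2\sqrt s}\,ds=\int_IF(s)\,ds .$$
Continuity and positivity of $F$ are shown in appendix A. ∎

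## 4 The Error at the Thresholds

We now prove Theorem 2. We may take $0<\varepsilon<1/10$.

Let $\tilde E_j^+$ denote the solutions obtained when $n$ is replaced by $n+1$. The form domains are nested, so $\tilde E_j\le\tilde E_j^+\le E_j$. If $\tilde E_j<n^2$, then (9), together with (8) for $n+1$, gives $E_j-\tilde E_j^+=O(e^{-c\sqrt n})$. There are $O(n^2)$ such indices. It remains to estimate the effect of channel $n$.

Put $\xi(E,d)=\#\{j:\tilde E_j<E\le\tilde E_j^+\}$. By (9),
$$\sum_{\tilde E_j<n^2}(\tilde E_j^+-\tilde E_j)\le\int_0^{n^2}\xi(E,d)\,dE+\left(\frac\pi{2d}\right)^2\xi(n^2,d). \tag{18}$$
By (7) and (8), the energies with $\kappa>n^\varepsilon$ contribute less than any power of $1/n$. We therefore fix $E$ with $0\le\kappa\le n^\varepsilon$.

Replace the coefficient of $|u_n(R)|^2$ in $q_{E,\infty}$ by a parameter $\gamma$. At $\gamma=\kappa$ the index counts the $\tilde E_j$ below $E$. At $\gamma=\kappa\coth\kappa d$ it counts the $\tilde E_j^+$ below $E$. The change has rank one, so $\xi$ is 0 or 1. If $\xi=1$, the form has a null vector for some intermediate $\gamma$, and
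$$0\le\gamma\le\gamma_0:=n^\varepsilon+1/d_0 .$$

Disregard the discrete set of lengths at which $\sin k_md=0$ for some $m<n$. The null vector is then a nonzero Dirichlet solution of the Helmholtz equation in $W\cap\{x<R\}$ with
$$\begin{aligned}u_m'(R)&=-k_m\cot(k_md)\,u_m(R)&&(m<n),\\u_m'(R)&=-\kappa_mu_m(R)&&(m>n).\end{aligned} \tag{19}$$
Its remaining data $\alpha=u_n(R)$ and $\beta=u_n'(R)$ satisfy $\beta=-\gamma\alpha$.

The conditions (19) also make sense for complex $d$. Appendix B proves the following.

**Lemma.** *Let $n$ be large and $\operatorname{Im}d>0$. Every solution obeying (19) has $\operatorname{Im}(\alpha\bar\beta)\ge0$, and it vanishes if $\beta=0$. If $\operatorname{Im}d=1/n$, then, uniformly for $0\le\kappa\le n^\varepsilon$,*
$$|\alpha|\le Cn^{-1/4+5\varepsilon/2}\,|\beta| . \tag{20}$$

Consider the boundary value problem (19) with $\beta=1$. Its form is coercive up to a compact perturbation, and it is holomorphic in $d$ away from the poles of the cotangents. By the lemma it is uniquely solvable for $\operatorname{Im}d>0$. By the analytic Fredholm theorem, it is also uniquely solvable at all real $d$ outside a countable set.

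Its solution defines a holomorphic function $a(d)=\alpha$ with $\operatorname{Im}a\ge0$ in the upper half plane. At a non-exceptional real $d$, a null vector must have $\beta\neq0$. Hence $\xi=1$ implies $a(d)=-1/\gamma$, and so $|a(d)|\ge1/\gamma_0$.

The function
$$\omega(d)=\operatorname{Re}\frac{a(d)}{a(d)+i/\gamma_0}$$
is harmonic in the upper half plane and satisfies $0\le\omega\le\min(1,\gamma_0|a|)$. Its boundary value is at least $1/2$ at almost every $d$ with $\xi=1$. The Poisson kernel of the point $d_0+i/n$ is at least $n/2\pi$ on $[d_0,d_0+1/n]$. Poisson's formula and (20) give
$$\langle\xi(E,\cdot)\rangle\le4\pi\gamma_0\,|a(d_0+i/n)|\le Cn^{-1/4+7\varepsilon/2}.$$
The relevant energy interval in (18) has length $n^{2\varepsilon}$. The average of (18) is therefore $O(n^{-1/4+11\varepsilon/2})$. Since $\varepsilon$ is arbitrary, this proves (4). ∎

## 5 Discussion

We first translate Theorem 1 into the variables of [3]. Let $L$ be the side of the square and $\Lambda$ the number of open channels, and put
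$$\delta=\frac{|k_{\Lambda+1}|L}{\pi\sqrt{2\Lambda+1}} .$$
In the averaged sense of (3), the semiquantal error in units of the mean spacing is
$$F(2\delta^2)\,\exp\left[-2\pi\left(1-\frac RL\right)\delta\sqrt{2\Lambda+1}\right]. \tag{21}$$
This is the high energy law for the quantity plotted in Fig. 15 of [3]. The prefactor depends on $\delta$ alone, and the radius enters only through the exponent. The limiting forms of $F$ are
$$F(s)\sim\frac{\sqrt2\,|\zeta(1/2)|}{\pi}\sqrt s\quad(s\to0),\qquad F(s)\sim\frac1{4\pi^2s}\quad(s\to\infty). \tag{22}$$

Since $F>0$, the law also gives lower bounds. Suppose a fixed number $M\ge1$ of closed channels is retained. The largest error among the levels with $\Lambda$ open channels is then
$$\exp\left[-(2\pi+o(1))(1-R/L)\sqrt{2M\Lambda}\right].$$
The upper bound is (8). The lower bound follows from (3) with $I=[2M+\eta,2M+2\eta]$ and arbitrarily small $\eta$, because the sum has $O(n^2)$ terms.

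Theorem 2 shows that errors as large as a level spacing, observed near thresholds in [3], become rare at high energy when the length is varied. The first step towards the semiclassical secular equation, the neglect of all evanescent modes, is in this sense asymptotically exact for individual levels.

Some questions remain open. Theorem 1 holds for every fixed geometry, but it gives the mean of the errors and not their distribution. Theorem 2 requires an average over the length, so it makes no assertion about the exactly square billiard. Its exponent need not be optimal: extrapolating (22) to $\kappa=O(1)$ suggests $n^{-1/2}$, which we have not proved. The touching case $R=L$ is not covered.

## A Solution of the screen problem

We solve (13) with $g=f(X)$, using $\hat v(p)=\int ve^{-ipX}dX$. Let $v_0=(-\partial_X^2+\sigma^2)^{-1}f$. For $X<0$ it equals $\tilde f(\sigma)e^{\sigma X}/2\sigma$. The general solution of the differential equation is
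$$\hat v=\hat v_0+\hat c\,e^{-i(p^2+\sigma^2)y/2}.$$
The difference $w=v(\cdot,0)-v(\cdot,2\pi)$ satisfies
$$\hat w=K\hat c,\qquad K(p)=1-e^{-i\pi(p^2+\sigma^2)} .$$
The boundary condition says that $c+v_0=0$ for $X<0$ and $w=0$ for $X>0$.

Since $\operatorname{erfc}t+\operatorname{erfc}(-t)=2$, we have $K(p)=K_+(p)K_+(-p)$ for real $p$, where
$$K_+(p)=\exp\left[-\sum_{m\ge1}\frac{e^{-i\pi m(p^2+\sigma^2)}}{2m}\operatorname{erfc}\left(-ip\sqrt{i\pi m}\right)\right].$$
The function $e^{t^2}\operatorname{erfc}t$ is bounded for $|\arg t|\le3\pi/4$, and $|e^{-i\pi\sigma^2}|<1$. Hence $K_+$ and $1/K_+$ are bounded and holomorphic in the upper half plane. Moreover $K_+(i\sigma)^2=\Phi(\sigma)$.

Take
$$\hat c(p)=-\frac{\tilde f(\sigma)}{2\sigma}\,\frac{K_+(i\sigma)}{(\sigma-ip)K_+(-p)} .$$
Then $\hat c+\tilde f(\sigma)/[2\sigma(\sigma-ip)]$ belongs to the Hardy space of the lower half plane, and $K\hat c$ to that of the upper half plane. By the Paley-Wiener theorem both support conditions hold.

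The mean of $\hat v$ over $y$ is $\hat v_0+\hat w/[i\pi(p^2+\sigma^2)]$. Therefore
$$\frac1{2\pi}\iint fv=\int fv_0+\frac1{i\pi}\int wv_0=\int fv_0+\frac{\tilde f(\sigma)\,\hat w(i\sigma)}{2\pi i\sigma}.$$
Inserting $\hat w(i\sigma)=-\tilde f(\sigma)\Phi(\sigma)/4\sigma^2$ gives (17).

For $\operatorname{Im}z\ge0$ the arguments of erfc in (2) lie in the sector $|\arg t|\le\pi/4$, where $|\operatorname{erfc}t|\le C/|t|$. The series thus converges locally uniformly for $\sigma\ne0$. This proves the continuity used in chapter (3), and it shows that $\Phi\to1$ as $\sigma\to\infty$.

For real $\sigma>0$ we have
$$\operatorname{erfc}(\sigma\sqrt{i\pi m})=\frac1\pi\int e^{-i\pi m(p^2+\sigma^2)}\frac{\sigma\,dp}{p^2+\sigma^2}.$$
The partial sums of $\sum\sin(mx)/m$ are uniformly bounded, so we may sum the imaginary parts under the integral:
$$\arg\Phi(\sigma)=\frac1\pi\int\arg K(p)\,\frac{\sigma\,dp}{p^2+\sigma^2}.$$
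The weight is a probability density, and $|\arg K|<\pi/2$ almost everywhere. Hence $|\arg\Phi|<\pi/2$ and $F>0$.

Finally, the Mellin transform of $\sum_m\operatorname{erfc}(t\sqrt m)/m$ is $\zeta(1+\nu/2)\Gamma(\frac{\nu+1}2)/(\nu\sqrt\pi)$. Its poles give the expansion
$$-\log(4t^2)-\frac{2\zeta(1/2)}{\sqrt\pi}\,t+O(t^3),$$
which converges for $0<|t|^2<2\pi$. Setting $t=\sqrt{i\pi s}$ yields the first formula in (22).

## B Estimates near the tip of the disc

Let $u$ solve $(\Delta+E)u=0$ in $W$ with Dirichlet conditions and real $E$. Odd reflections remove the corners, so $u$ is smooth up to the boundary. A solution obeying (19) extends to such a function mode by mode. Following Rellich [11], put
$$Q(x)=\int\left(|\partial_xu|^2-|\partial_yu|^2+E|u|^2\right)dy .$$
Let $Y(x)=\sqrt{R^2-x^2}$. Differentiating, and using the equation and the boundary condition, gives $Q'=-Y'\,|\nabla u(x,Y(x))|^2$ for $0<x<R$. Also $Q(0)\ge0$. Hence
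$$0\le Q(x)\le Q(R),\qquad\int_{\rm arc}|\partial_\nu u|^2\,\frac xR\,ds\le Q(R). \tag{23}$$
If $Q(R)\le0$, the Cauchy data vanish on the arc, and $u=0$ by unique continuation. In terms of modes,
$$Q(R)=\sum_m\left(|u_m'|^2+k_m^2|u_m|^2\right),\qquad\sum_mj_m=0,\qquad j_m=\operatorname{Im}(\bar u_mu_m'), \tag{24}$$
with all values taken at $x=R$. The middle identity is conservation of flux. A decaying closed mode contributes to neither sum.

For a solution without incoming waves, flux conservation removes the open modes. Then $Q(R)=0$ and $u=0$. This proves uniqueness in (5), and existence follows from the Fredholm alternative.

We now prove the lemma. For $m<n$, (19) gives
$$j_m=-k_m\operatorname{Im}\cot(k_md)\,|u_m|^2\ge0,$$
$$|u_m'|^2+k_m^2|u_m|^2=2k_m\coth(2k_m\operatorname{Im}d)\,j_m . \tag{25}$$
By (24), $\operatorname{Im}(\alpha\bar\beta)=\sum_{m<n}j_m\ge0$. If $\beta=0$, all these fluxes vanish, so $Q(R)=-\kappa^2|\alpha|^2\le0$ and $u=0$.

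Let $\operatorname{Im}d=1/n$. Since $\coth t\le1+1/t$, the factor multiplying $j_m$ in (25) is at most $3n$. Therefore
$$Q(R)\le P:=|\beta|^2+3n|\alpha||\beta| .$$
Green's formula gives
$$2\int_{x<R}|\partial_xu|^2=\int_0^RQ\,dx+\operatorname{Re}\sum_m\bar u_mu_m'\le CP .$$
Here we used (25) and $k_m\ge1$ for $m<n$, and the fact that the terms with $m>n$ are non-positive. By Poincaré's inequality, $\int_{x<R}|u|^2\le CP$.

Put $\lambda=n^{-1/2+\varepsilon}$, and let $\Gamma$ be the part of the arc with $x>R-\lambda$. Its length is $O(\lambda^{1/2})$, so (23) implies
$$\int_\Gamma|\partial_\nu u|\,ds\le C\lambda^{1/4}P^{1/2}. \tag{26}$$
The extension of $u$ by zero solves the Helmholtz equation with a source of density $\pm\partial_\nu u$ on the arc. On $[R-\lambda,R]$, therefore, $u_n''-\kappa^2u_n$ is a measure without atoms whose total variation obeys the bound (26). Integrating from $x=R$ and using $\kappa\lambda\to0$, we find on this interval
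$$u_n(x)=(1+o(1))\,\alpha+O\left(\lambda|\beta|+\lambda^{5/4}P^{1/2}\right). \tag{27}$$

It remains to show that a mean of $u_n$ over this interval is small. Choose a smooth $\chi\ge0$ supported in $(R-\lambda,R)$, with $\int\chi=1$ and $\chi^{(p)}=O(\lambda^{-1-p})$. Define
$$D=\kappa^2-\partial_x^2,\qquad(Tg)(y)=\frac1n\int_y^\pi\sin n(y'-y)\,g(y')\,dy' .$$
Then $(\partial_y^2+n^2)Tg=g$ and $\|Tg\|_\infty\le\pi\|g\|_\infty/n$. The function
$$w=\sum_{p=0}^{N-1}(D^p\chi)\,(T^{p+1}\phi_n)$$
vanishes at $y=\pi$. Since $n\lambda^2=n^{2\varepsilon}$, it satisfies $|w|\le C/(n\lambda)\le C\lambda$. The sum telescopes under $\Delta+E$:
$$(\Delta+E)w=\chi\phi_n-(D^N\chi)(T^N\phi_n)=\chi\phi_n+O(\lambda^{-1}n^{-2\varepsilon N}).$$
Fix $N$ so large that the remainder is $O(\lambda^{5/4})$. In Green's formula for $u$ and $w$, the only boundary term is $\int_\Gamma w\,\partial_\nu u\,ds$. By (26) and the $L^2$ bound on $u$,
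$$\Big|\int\chi u_n\,dx\Big|\le C\lambda^{5/4}P^{1/2}.$$
Combining this with (27) gives
$$|\alpha|\le C\lambda|\beta|+C\left(n\lambda^{5/2}|\alpha||\beta|\right)^{1/2}.$$
Hence $|\alpha|\le C(\lambda+n\lambda^{5/2})|\beta|$, which is (20). ∎
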